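\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[width=5.35in,height=8.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tg}{\widetilde{g}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title{Stable Intersection of Plane Curves\\ from the Product Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Tabera's theorem: the common points of
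residually generic lifts of two tropical plane curves project onto the stable
intersection, with the right multiplicities. The proof takes valuations in the
product formula for one resultant and compares the slopes of the two sides. It
is the same in every characteristic and does not use Bernstein's theorem. It
needs one explicit genericity condition for each pair of overlapping edges, and
we show that these conditions cannot be weakened.
\end{abstract}

\emph{keywords}: tropical geometry, stable intersection, resultants

\section{Introduction}

Two tropical plane curves may overlap along whole edges, and then the valuations
of the common points of two lifts depend on the lifts chosen. The stable
intersection of \cite{rgst} singles out finitely many points, with
multiplicities, by moving one curve slightly. Tabera
\cite[Theorem~17]{tabera} proved that it describes the generic case. From the
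tropical equations one can compute finitely many nonzero polynomials such that,
if none of them vanishes at the principal coefficients of the lifts, the
algebraic intersection projects onto the stable one and multiplicities are
preserved. His proof tropicalizes three resultants coefficient by coefficient.
It uses the extreme coefficients of the resultant \cite{gkz}, Bernstein's theorem
\cite{bernstein} in characteristic zero and its tropical version, and a transfer
from one field to another.

Versions in every dimension were later obtained by Osserman and Payne \cite{op}
and, for generic rescalings, by Jensen and Yu \cite{jy}; see also
\cite[\S3.6]{ms}. They build on the general theory of tropical varieties.
Rabinoff \cite{rab}, Osserman and Rabinoff \cite{or}, and Brugall\'e and L\'opez
de Medrano \cite{bl} count the common points above a connected component of the
tropical intersection, using analytic spaces or tropical modifications.

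Our proof needs only Newton's polygon in one variable and basic algebra. Cut the
curve $\tf=0$ with a line $y=\eta$ and multiply the values of $\tg$ at the points
obtained. The product is the resultant, evaluated at $\eta$. Take its valuation,
as a function of the valuation of $\eta$. Computed from the roots of the
resultant, the changes of slope of this function are algebraic multiplicities.
Computed from the values of $\tg$, they are tropical multiplicities. No
coefficient of this resultant is ever examined.

The ingredients have a history. Counting solutions with the product formula and
Newton's polygon goes back to Minding \cite{minding}. The tropical multiplicity
appears as a sum of outgoing slopes in the work of Mikhalkin \cite{mik} and of
Allermann and Rau \cite{ar}. Following the valuation of one equation along the
other curve is the method of \cite{bl}, Morrison \cite{morrison} and Kalinin
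\cite{kalinin}, which are the closest to ours in spirit; in \cite{morrison} the
generic case is an input. From \cite{tabera} we take the monomial change of
coordinates that separates points, and the resultants attached to overlapping
edges. The latter are used there only to exclude the non stable points; here they
give the whole theorem. Our contribution is the short way these ideas combine,
and no theorem of the cited papers is used in it.

Section~\ref{sec_notions} fixes the notation. Each of the next three sections
proves one lemma: a formula for the tropical multiplicity
(Section~\ref{sec_stable}), the effect of the genericity conditions
(Section~\ref{sec_univariate}), and the product formula
(Section~\ref{sec_product}). Section~\ref{sec_main} proves the theorem and shows
that its conditions are optimal. Section~\ref{sec_remarks} deduces Bernstein's
theorem in the plane.

\section{Basic Notions and Notation}\label{sec_notions}

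Throughout, $\K$ is an algebraically closed field with a non trivial valuation
$v:\K^*\to\R$. Its value group $\Gamma$ is divisible and dense in $\R$, and its
residual field $k$ is algebraically closed. The characteristics of $\K$ and $k$
are arbitrary. Fix a homomorphism $\gamma\mapsto t^\gamma$ from $\Gamma$ to
$\K^*$ with $v(t^\gamma)=\gamma$. Put $T=-v$ and $T(0)=-\infty$. The
\emph{principal coefficient} $Pc(c)\in k^*$ of $c\in\K^*$ is the residue of
$t^{T(c)}c$. Both $T$ and $Pc$ act on points coordinatewise.

Let $\tf=\sum_{i\in I}\widetilde a_ix^{i_1}y^{i_2}$ be a nonzero Laurent
polynomial, with all $\widetilde a_i\neq0$. It is a \emph{lift} of its
tropicalization
\[f(q)=\max_{i\in I}\,(a_i+i\cdot q),\qquad a_i=T(\widetilde a_i),\quad
q\in\R^2.\]
An exponent is \emph{maximal at $q$} if it attains this maximum. The
\emph{residual polynomial} $\tf_q$ is the sum of the terms
$Pc(\widetilde a_i)x^{i_1}y^{i_2}$ with $i$ maximal at $q$. If $p\in(\K^*)^2$ and
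$q=T(p)$, then $t^{f(q)}\tf(p)$ lies in the valuation ring and has residue
$\tf_q(Pc(p))$. Hence
\begin{equation}\label{eq_value}
T(\tf(p))\le f(q),\quad\text{with equality if and only if }\tf_q(Pc(p))\ne0.
\end{equation}

In one variable, if $\widetilde h=\prod_l(x-\xi_l)$ with $\xi_l\in\K^*$, then
$h(r)=\sum_l\max\{r,T(\xi_l)\}$. Indeed, both sides are continuous and equal
$T(\widetilde h(t^{-r}))$ for all but finitely many $r\in\Gamma$. This gives
\emph{Newton's rule}: the number of roots with $T(\xi_l)=r$ is the increase of
the slope of $h$ at $r$.

The \emph{tropical curve} $C_f\subset\R^2$ consists of the points where at least
two exponents are maximal. It is a disjoint union of finitely many vertices and
open edges (segments, rays or lines). Along an edge the set of maximal exponents
is constant. Its convex hull is a segment $[i,i']$ orthogonal to the edge, where
$i$ and $i'$ are the gradients of $f$ on the two sides. Rotating $i-i'$ by a
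right angle gives the \emph{edge vector} $\nu$, defined up to sign. It is the
primitive vector of the edge times its weight. When a point moving with velocity
$u$ crosses the edge,
\begin{equation}\label{eq_cross}
\text{the slope of $f$ increases by }\ |(i-i')\cdot u|=|\det(u,\nu)|.
\end{equation}
Let $\V(q)$ be the set of edge vectors of $C_f$ that point away from $q$ along
the curve. It consists of two opposite vectors if $q$ is on an edge, and it is
empty if $q\notin C_f$. The differences $i-i'$ telescope as we go once around
$q$, so
\begin{equation}\label{eq_balance}
\sum_{\nu\in\V(q)}\nu=0.
\end{equation}

Let $\tg$ be a second nonzero Laurent polynomial, with tropicalization $g$. We
write $\tf\cap\tg$ for the set of common zeros in $(\K^*)^2$. The multiplicity
$\mult(p)$ of a common zero is the dimension over $\K$ of the local ring of
$\K[x^{\pm1},y^{\pm1}]/(\tf,\tg)$ at $p$.

\section{Stable Intersection and Slopes}\label{sec_stable}

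We use the definition by translation, as in \cite{rgst} and \cite{tabera}.

\begin{definition}
A crossing of two non parallel edges with vectors $\nu,\nu'$ has multiplicity
$|\det(\nu,\nu')|$. For any $q\in\R^2$, the \emph{tropical multiplicity}
$\mult_t(q)$ is the total multiplicity of the crossings of $C_f$ and $C_g+w$ near
$q$, for a sufficiently small generic vector $w$. The \emph{stable intersection}
$C_f\cap_{st}C_g$ is the limit of the crossings as $w\to0$, that is, the set of
points with $\mult_t(q)>0$.
\end{definition}

Write $\partial_\nu g(q)$ for the right derivative of $\tau\mapsto g(q+\tau\nu)$
at $\tau=0$. The next formula shows in particular that the choice of $w$ does not
matter.

\begin{lemma}\label{lem_slopes}
For every $q\in\R^2$,
\[\mult_t(q)=\sum_{\nu\in\V(q)}\partial_\nu g(q).\]
\end{lemma}
\begin{proof}
Take $\epsilon>0$ so small that, for each $\nu\in\V(q)$, the segment
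$q+(0,2\epsilon)\nu$ lies in an edge of $C_f$ and $g$ is affine on it. The
segments $q+[0,\epsilon]\nu$ make up the part of $C_f$ near $q$. The curve
$C_g+w$ is defined by $g_w=g(\,\cdot-w)$. As $w$ is generic, $g_w$ has a gradient
$j_0$ at $q$.

Follow the slope of $\tau\mapsto g_w(q+\tau\nu)$ on $[0,\epsilon]$. It starts at
$j_0\cdot\nu$. By \eqref{eq_cross}, it increases at each crossing by the
multiplicity of that crossing. It ends at $j\cdot\nu$, where $j$ is maximal for
$g$ at $q+\epsilon\nu-w$. As $w$ is small, $j$ is also maximal at
$q+\epsilon\nu$. Its term then touches $g$ from below at an interior point of a
segment on which $g$ is affine, so $j\cdot\nu=\partial_\nu g(q)$. Thus the
crossings on $q+[0,\epsilon]\nu$ have total multiplicity
$\partial_\nu g(q)-j_0\cdot\nu$. Add over $\nu$ and use \eqref{eq_balance}.
\end{proof}

Let $S$ be the finite set formed by the vertices of $C_f$, the vertices of $C_g$,
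and the crossings of non parallel edges of the two curves. A point of
$C_f\setminus S$ is either off $C_g$ or on two parallel edges. In both cases $g$
is affine along $C_f$ near that point. By the lemma, $\mult_t$ vanishes
outside~$S$.

\section{Univariate Resultants and Genericity}\label{sec_univariate}

An \emph{overlap} is a nonempty intersection $O$ of an edge of $C_f$ with a
parallel edge of $C_g$. Let $(\lambda,\mu)$ be a primitive integer vector
orthogonal to $O$, and put $z=x^\lambda y^\mu$. The residual polynomials $\tf_q$
and $\tg_q$ do not depend on $q\in O$. Up to monomial factors, they are
polynomials $A(z)$ and $B(z)$ of degrees $d,e\geq1$ with nonzero constant terms.

\begin{definition}
The \emph{resultant of the overlap} $O$ is the Sylvester determinant
$D_O=\Res_z(A,B)$.
\end{definition}

There are finitely many overlaps. Each $D_O$ is an explicit integer polynomial in
the principal coefficients of $\tf$ and $\tg$, and this polynomial depends only
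on $f$ and $g$. It is nonzero in every characteristic, because it takes the value
$\pm1$ at $A=z^d$, $B=z^e+1$. So the conditions $D_O\neq0$ define a dense open
set of principal coefficients.

\begin{lemma}\label{lem_generic}
Suppose that no $D_O$ vanishes. If $p\in(\K^*)^2$ is a zero of $\tf$ and
$T(p)\notin S$, then $T(\tg(p))=g(T(p))$. In particular,
$T(\tf\cap\tg)\subseteq S$.
\end{lemma}
\begin{proof}
Let $q=T(p)$ and suppose that the equality fails. By \eqref{eq_value}, both
$\tf_q$ and $\tg_q$ vanish at $Pc(p)$. So neither is a single term, and
$q\in C_f\cap C_g$. Since $q\notin S$, it lies in an overlap $O$. The value of
$z$ at $Pc(p)$ is a common root of $A$ and $B$, so $D_O=0$.
\end{proof}

\section{The Product Formula for Two Curves}\label{sec_product}

The following identity is classical: its sides are the two factorizations of the
resultant of $\tf$ and $\tg$ with respect to $x$. Put $L=\K[y^{\pm1}]$.

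\begin{lemma}\label{lem_product}
Let $\tf\in L[x]$ be monic of degree $n$, with constant term a unit of $L$.
Suppose that some line $y=\eta_0$, with $\eta_0\in\K^*$, misses $\tf\cap\tg$.
Then $\tf\cap\tg$ is finite, and there are $c\in\K^*$ and $m\in\mathbb{Z}$ such
that, for all $\eta\in\K^*$,
\begin{equation}\label{eq_product}
\prod_{l=1}^n\tg(\xi_l,\eta)=c\,\eta^m\prod_{p\in\tf\cap\tg}
(\eta-y_p)^{\mult(p)}.
\end{equation}
Here $\xi_1,\dots,\xi_n$ are the roots of $\tf(x,\eta)$, repeated according to
multiplicity, and $y_p$ is the second coordinate of $p$.
\end{lemma}
\begin{proof}
The ring $M=L[x]/(\tf)$ is a free $L$-module of rank $n$. As $x$ is invertible in
it, $M=\K[x^{\pm1},y^{\pm1}]/(\tf)$. Let $R\in L$ be the determinant of
multiplication by $\tg$ on $M$. At $y=\eta$, multiplication by $x$ has the
eigenvalues $\xi_l$, so $R(\eta)$ is the left side of \eqref{eq_product}. In
particular $R(\eta_0)\ne0$.

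The Smith normal form over the principal ideal domain $L$ gives
$M/\tg M\cong\bigoplus_l L/(\delta_l)$, where $\prod_l\delta_l$ is $R$ up to a
unit. So $M/\tg M$ has finite dimension over $\K$, and its generalized
$\eta$-eigenspace for multiplication by $y$ has dimension $\ord_\eta R$. Being
finite dimensional, $M/\tg M$ is also the product of its local rings, one for
each $p\in\tf\cap\tg$, and $y-y_p$ is nilpotent on the one at $p$. Hence
$\ord_\eta R=\sum_{y_p=\eta}\mult(p)$ for all $\eta\in\K^*$, which gives the
right side.
\end{proof}

\section{Lifting the Stable Intersection}\label{sec_main}

We can now prove \cite[Theorem~17]{tabera}, with the $D_O$ as the finite set of
polynomials.

\begin{theorem}\label{thm_main}
Let $\tf,\tg\in\K[x^{\pm1},y^{\pm1}]$ be nonzero, with tropicalizations $f,g$.
Suppose that no $D_O$ vanishes at their principal coefficients. Then $\tf\cap\tg$
is finite and, for every $q\in\R^2$,
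\[\sum_{\substack{p\in\tf\cap\tg\\ T(p)=q}}\mult(p)=\mult_t(q).\]
In particular, $T(\tf\cap\tg)=C_f\cap_{st}C_g$.
\end{theorem}
\begin{proof}
\emph{Coordinates.} Substitute $x^Ny$ for $y$. This automorphism of the torus
replaces each exponent $(i_1,i_2)$ by $(i_1+Ni_2,i_2)$. It moves the tropical
curves and their edge vectors by the unimodular map $(r,s)\mapsto(r,s-Nr)$, so it
affects neither the hypothesis nor the conclusion. Call $s$ the \emph{height} of
$(r,s)$. Taking $N$ large, we may assume that
\begin{itemize}
\item[(a)] the points of $S$ have distinct heights;
\item[(b)] the terms of $\tf$ have distinct degrees in $x$.
\end{itemize}
Multiplying $\tf$ by a term is also harmless. By (b), we may therefore assume
that $\tf\in L[x]$ is monic and that its constant term is a unit.

Again by (b), no edge $E$ of $C_f$ is horizontal. Let $\nu_E$ be its upward edge
vector, and let $n_E>0$ be the second coordinate of $\nu_E$. If $E$ has a point
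of height $s$, call it $q_E(s)$; it moves with velocity $\nu_E/n_E$. The sums
over $E$ below run over the edges that have such a point. Call $s$
\emph{regular} if it is not the height of a point of $S$.

\emph{Valuations.} Let $s\in\Gamma$ be regular and put $\eta=t^{-s}$. By
Lemma~\ref{lem_generic}, $T(y_p)\ne s$ for all $p\in\tf\cap\tg$. Hence
Lemma~\ref{lem_product} applies, and $T(\eta-y_p)=\max\{s,T(y_p)\}$.

By (b), the tropicalization of $\tf(x,\eta)$ is $r\mapsto f(r,s)$. Its slope
changes only at the points $q_E(s)$, where it increases by $n_E$ according to
\eqref{eq_cross}. By Newton's rule, the points $T(\xi_l,\eta)$ are the points
$q_E(s)$, each repeated $n_E$ times. None of them is in $S$, so
Lemma~\ref{lem_generic} gives the valuation of each factor on the left of
\eqref{eq_product}. Applying $T$ to that identity, we obtain
\[\sum_E n_E\,g(q_E(s))=T(c)+ms+\sum_{p\in\tf\cap\tg}
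\mult(p)\max\{s,T(y_p)\}.\]

\emph{Slopes.} On an interval of regular values, the set of edges in the sum is
constant and both sides are affine in $s$. They agree at the points of the dense
set $\Gamma$, so their slopes agree. Thus, for all regular $s\in\R$,
\begin{equation}\label{eq_slopes}
\sum_E\partial_{\nu_E}g(q_E(s))=m+\sum_{T(y_p)<s}\mult(p).
\end{equation}

Let $q\in S$, and let $s$ increase through the height of $q$. By (a) and the
inclusion $T(\tf\cap\tg)\subseteq S$, the right side of \eqref{eq_slopes}
increases by $\sum_{T(p)=q}\mult(p)$. Now consider the left side. The other
points of $C_f$ at this height are not in $S$, so the terms of their edges do not
change. The remaining terms come from $\V(q)$. Just below $q$, each downward
$\nu\in\V(q)$ contributes $-\partial_\nu g(q)$, since $\nu_E=-\nu$. Just above
$q$, each upward $\nu\in\V(q)$ contributes $\partial_\nu g(q)$. So the left side
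increases by $\sum_{\nu\in\V(q)}\partial_\nu g(q)$, which is $\mult_t(q)$ by
Lemma~\ref{lem_slopes}.

This proves the formula for $q\in S$. For $q\notin S$ both of its sides are zero.
\end{proof}

No weaker hypothesis on the principal coefficients is sufficient.

\begin{proposition}\label{prop_sharp}
Suppose that some $D_O$ vanishes at the principal coefficients of $\tf$ and
$\tg$. Then there are lifts of $f$ and $g$ with these same principal coefficients
that have a common zero $p$ with $T(p)\notin C_f\cap_{st}C_g$.
\end{proposition}
\begin{proof}
The overlap $O$ is open in a line $(i-i')\cdot q=a_{i'}-a_i$. Since $\Gamma$ is
divisible and dense, $O$ contains a point $q\in\Gamma^2$. This point is not in
$S$, so it is not stable. The polynomials $A$ and $B$ have a common root
$\zeta\in k^*$. Choose $p$ such that $T(p)=q$ and $z$ takes the value $\zeta$ at
$Pc(p)$. Then $T(\tf(p))<f(q)$ by \eqref{eq_value}. Let $i$ be maximal at $q$,
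and subtract $\tf(p)\,p_1^{-i_1}p_2^{-i_2}$ from $\widetilde a_i$. The image of
this correction under $T$ is less than $f(q)-i\cdot q=a_i$. So
$T(\widetilde a_i)$ and $Pc(\widetilde a_i)$ are unchanged, and the new lift
vanishes at $p$. Do the same with $\tg$.
\end{proof}

Consequently, every sufficient set of residual conditions, including that of
\cite{tabera}, implies the conditions $D_O\ne0$.

\begin{example}
Take the two conics of \cite[Example~19]{tabera},
\[f(r,s)=g(r,s)=\max\{0,\ 1+r,\ 1+s,\ 1+r+s,\ 2r,\ 2s\}.\]
The curve has the four vertices $(-1,-1)$, $(0,0)$, $(1,0)$, $(0,1)$ and nine
edges. Each edge is an overlap on which $A$ and $B$ are linear. Let $\alpha_i$
and $\beta_i$ be the principal coefficients of the two lifts, indexed by
monomials. The conditions are $\alpha_i\beta_j\ne\alpha_j\beta_i$, where
$\{i,j\}$ runs over
\begin{gather*}
\{1,x\},\quad\{1,y\},\quad\{x,y\},\quad\{x,xy\},\quad\{y,xy\},\\
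\{x,x^2\},\quad\{y,y^2\},\quad\{x^2,xy\},\quad\{y^2,xy\}.
\end{gather*}
When they hold, the lifts meet in four simple points, one above each vertex.
These nine binomials replace the polynomials of degrees four and twelve listed in
\cite{tabera}.
\end{example}

\section{Final Remarks}\label{sec_remarks}

\begin{remark}\label{rem_mixed}
Let $\Lambda_f$ and $\Lambda_g$ be the convex hulls of the exponents of $f$ and
$g$ that are maximal at $q$. The vectors of $\V(q)$ are the outer normals to the
sides of $\Lambda_f$, each as long as its side (a segment has two sides and a
point has none). Moreover $\partial_\nu g(q)=\max_{j\in\Lambda_g}j\cdot\nu$. The
classical formula for the mixed area \cite[\S5.1]{schneider} states that the sum
of these maxima over these normals is
\[\vol(\Lambda_f+\Lambda_g)-\vol(\Lambda_f)-\vol(\Lambda_g).\]
So Lemma~\ref{lem_slopes} recovers the other usual definition of $\mult_t(q)$.
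\end{remark}

In \cite{tabera}, Bernstein's theorem for plane curves over any algebraically
closed field is deduced from the complex case. Here the complex case is not
needed.

\begin{corollary}
Over an algebraically closed field $k$, two generic Laurent polynomials with
fixed supports and Newton polygons $\Delta_f,\Delta_g$ have
\[\vol(\Delta_f+\Delta_g)-\vol(\Delta_f)-\vol(\Delta_g)\]
common zeros in $(k^*)^2$, counted with multiplicity.
\end{corollary}
\begin{proof}
The number of zeros is the dimension of the quotient ring. It does not change if
we extend scalars to the algebraically closed field $\K=k((t^{\mathbb{Q}}))$ of
generalized power series. All the coefficients then have valuation zero, so
$S\subseteq\{0\}$ and every exponent is maximal at $0$. Apply
Theorem~\ref{thm_main} and Remark~\ref{rem_mixed} with $q=0$.
\end{proof}

\end{document}
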